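\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\injrad}{injrad}
\DeclareMathOperator{\minvol}{MinVol}
\DeclareMathOperator{\essminvol}{ess-MinVol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\begin{document}
\title{Minimal volume of exotic open 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard $\R^4$ carries complete metrics with sectional curvature between $-1$ and $1$ and arbitrarily small volume, so its minimal volume is zero. We show that if a smooth manifold homeomorphic to $\R^4$ has finite minimal volume, or only finite essential minimal volume, then each of its compact subsets embeds smoothly in a rational homology $4$-sphere. As a corollary, both invariants are infinite for uncountably many exotic $\R^4$'s, among them the universal one. We also show that the interior of any compact smooth $4$-manifold with nonempty boundary has a smooth structure for which both invariants are infinite. These results address a question of Song.
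\end{abstract}

\maketitle

\section*{Introduction}

A smooth manifold $M$, closed or not, has a \emph{minimal volume} in the sense of Gromov \cite{Gromov82}:
$$\minvol(M):=\inf\{\Vol(M,g);\quad g \text{ is complete and } |\sec_g|\leq 1\}.$$
When $M$ is open, the first problem is to decide whether this number is finite. The usual obstruction is the simplicial volume. It shows for instance that $\R^3$ is the only contractible open $3$-manifold of finite minimal volume \cite{BF22}, but it only depends on the proper homotopy type. An open $4$-manifold can have uncountably many smooth structures, and one would like to know whether they affect the answer.

In his work on Einstein $4$-manifolds \cite{Song21}, Song introduced the \emph{essential minimal volume}
$$\essminvol(M)\leq \minvol(M),$$
which disregards the volume of very collapsed regions. He asked whether the two invariants of a $4$-manifold can be bounded in terms of its homeomorphism type. In the noncompact setting, he asked whether they can be zero or finite for an exotic $\R^4$. For the standard $\R^4$ they vanish \cite{MWX08}. We prove that their finiteness is a strong restriction on the smooth structure.

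\begin{theo}\label{main}
Let $R$ be a smooth manifold homeomorphic to $\R^4$. If $\essminvol(R)$ is finite, then every compact subset of $R$ has a neighborhood which embeds smoothly in a closed smooth $4$-manifold with the rational homology of $S^4$.
\end{theo}

Recall that an exotic $\R^4$ is called \emph{large} if some compact subset does not embed smoothly in $S^4$, and \emph{small} otherwise. The classical proofs of largeness also exclude embeddings in rational homology spheres. For these examples, the answer to Song's question is therefore negative.

\begin{coro}\label{cor}
We have $\minvol(R)=\essminvol(R)=\infty$ for the following smooth manifolds $R$ homeomorphic to $\R^4$:
\begin{enumerate}[label=(\roman*)]
\item the exotic $R_0$ that comes from the K3 surface, and any $R$ containing it, such as the universal $\R^4$ of Freedman and Taylor;
\item uncountably many pairwise nondiffeomorphic open subsets of $R_0$;
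\item any $R$ containing the $0$-trace of a knot that is not slice in any rational homology ball.
\end{enumerate}
\end{coro}

The same phenomenon occurs on the interior of every compact $4$-manifold with boundary. In particular, for none of these open manifolds does the homeomorphism type bound the minimal volume.

\begin{theo}\label{main2}
Let $M_0$ be a compact connected smooth $4$-manifold with nonempty boundary. There is a smooth manifold $M$, homeomorphic to the interior of $M_0$, with
$$\minvol(M)=\essminvol(M)=\infty.$$
\end{theo}

These statements are proved in Section \ref{section3}. We assume nothing about the metric beyond completeness and the bounds on curvature and volume. By the collapsing theory of Cheeger and Gromov \cite{CG86,CG90}, the end then carries an $F$-structure. This structure may have infinitely many pieces, the pieces may be noncompact, and there is no a priori bound on the Betti numbers of the invariant hypersurfaces. Our main tool is Theorem \ref{cap}, which nevertheless replaces the end, beyond any given compact set, by finitely many compact caps that kill the second homology. To build them, we choose a cross-section that is a graph manifold whose decomposing tori all extend to infinity. The homological problem then splits into one problem for each Seifert piece, and each of these is solved by a manifold with a local circle action.

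For closed manifolds, the dependence of the minimal volume on the smooth structure was found by Bessi\`eres \cite{Bessieres98} and, in dimension $4$, by Kotschick \cite{Kotschick12}. On exotic $\R^4$'s, Taylor \cite{Taylor05} obstructed various curvature conditions that are known to force finite topological type. Bounded curvature and finite volume do not force this. Chodosh, Maximo and Mukherjee \cite{CMM24} proved the analogues of Corollary \ref{cor}(ii) and Theorem \ref{main2} for uniformly positive scalar curvature, using exhaustions by $\mu$-bubbles. To our knowledge, no exotic $\R^4$ was previously known to have infinite minimal volume.

We do not settle all of Song's question. Theorem \ref{main} gives no information on small exotic $\R^4$'s, and we prove nothing about closed manifolds. See Subsection \ref{remarks}.

\section{Definitions and first properties}

Manifolds are smooth unless we say otherwise, and homology has rational coefficients. A \emph{domain} is a codimension zero submanifold with smooth boundary that is closed as a subset. Corners are rounded without comment.

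\subsection{Essential minimal volume of open manifolds}
Let $M^{(g)}_{>\delta}$ be the set where $\injrad_g>\delta$. Following \cite{Song21}, we set
$$\essminvol(M):=\lim_{\delta\to0}\ \inf\{\Vol(M^{(g)}_{>\delta},g);\quad g\text{ is complete and }|\sec_g|\leq1\}.$$
The infimum can only increase as $\delta$ decreases. The next lemma is the only place where Riemannian geometry enters the proofs.

\begin{lemme}\label{collapse}
If an open $4$-manifold $M$ has finite essential minimal volume, then an open set $U\subset M$ with compact complement carries an $F$-structure of positive rank.
\end{lemme}

\begin{proof}
By \cite[Theorem 0.1]{CG90} there is a universal $\epsilon>0$ such that, for a complete metric with $|\sec|\leq 1$, some open set containing $\{\injrad<\epsilon\}$ carries an $F$-structure of positive rank. By \cite{CGT82} there is a universal $\delta>0$ such that $\injrad>\delta$ on $B(x,1)$ whenever $\injrad(x)\geq\epsilon$. Choose $g$ with $\Vol(M^{(g)}_{>\delta},g)<\infty$. The unit balls centered on $\{\injrad\geq\epsilon\}$ lie in $M^{(g)}_{>\delta}$ and have volume bounded below, so any disjoint family of them is finite. Hence $\{\injrad\geq\epsilon\}$ is bounded, and therefore compact.
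\end{proof}

\subsection{F-structures in dimension 4}\label{Fstr}
Let $M$ be an oriented open $4$-manifold. An $F$-structure on $U\subset M$ can be described by an atlas \cite[Section 1]{CG86}. This is a locally finite cover of $U$ by connected open sets $U_\alpha$, each having a finite normal cover with an effective torus action normalized by the deck group. The Lie algebra of the torus descends to a locally constant sheaf of vector fields on $U_\alpha$, with compact orbits. Each $U_\alpha\cap U_\beta$ is invariant under both sheaves, and locally one of them contains the other. Positive rank means that no point is fixed by all the sheaves defined there. These structures lift to finite covers.

Two sheaves of the same dimension agree where both are defined. Hence those of dimension $k$ form a single sheaf $\g_k$ on an open set $O_k$. We have $k\leq3$, since a $4$-torus would have an open and compact orbit. We delete from $O_1$ the zeros of $\g_1$. They form an invariant subset of $O_2\cup O_3$, so the $O_k$ still cover $U$, and their intersections are still invariant.

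Near an orbit, $\g_k$ is a torus action up to a finite cover. Thus the slice theorem holds, and functions and metrics can be averaged. In particular, a $\g_k$-invariant subset of $O_k$ that is closed in $U$ has small neighborhoods that are invariant domains of $U$. They are regular superlevel sets of locally finite sums of invariant bump functions. We also need two standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item The orbits of $\g_1$ are circles. Since $M$ is oriented, the holonomy of an orbit is a finite cyclic group of rotations of the normal $3$-disk. So the exceptional orbits form a submanifold of codimension $2$, and compact two-sided invariant hypersurfaces are orientable Seifert manifolds.
\item On a connected two-sided invariant hypersurface $Z$, the sheaf $\g_2$ acts effectively, because a Killing field that vanishes on a hypersurface is zero. So the principal orbits in $Z$ are tori, and the orbit space is one-dimensional. Suppose $\partial Z\neq\varnothing$. If $Z$ is noncompact, it is $T^2\times[0,\infty)$. If $Z$ is compact, it is $T^2\times[0,1]$, a solid torus, or the twisted interval bundle over the Klein bottle, and these are all Seifert manifolds. If instead $Z$ is closed, it is a torus bundle or a union of two of these pieces, and $\pi_1(Z)$ is virtually solvable.
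\end{enumerate}
The fundamental group of a $3$-dimensional $\g_3$-orbit is virtually solvable as well, since the orbit is flat.

The following decomposition is in the spirit of Rong's study of collapsed $4$-manifolds \cite{Rong93}.

\begin{lemme}\label{pieces}
The set $U$ is a union of three domains $P_1,P_2,P_3$ with disjoint interiors, where $P_k\subset O_k$ is $\g_k$-invariant. Each boundary component of one of them is either a $\g_3$-orbit in $\partial P_3$, or a $\g_2$-invariant hypersurface common to $\partial P_1$ and $\partial P_2$.
\end{lemme}

\begin{proof}
Let $P_3\subset O_3$ be an invariant domain that is a neighborhood of $U\setminus(O_1\cup O_2)$. The components of $\partial P_3$ are $\g_3$-orbits, so each is contained in $O_1$ or disjoint from it. Let $U'$ be the closure of $U\setminus P_3$ in $U$. The set $U'\setminus O_1$ is closed, lies in $O_2$ and is $\g_2$-invariant. Let $P_2\subset O_2$ be an invariant domain that is a neighborhood of this set in $U'$ and misses the components of $\partial P_3$ contained in $O_1$. The closure $P_1$ of $U'\setminus P_2$ lies in $O_1$. It is $\g_1$-invariant because its boundary is.
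\end{proof}

We call these boundary components \emph{walls}. A wall between $P_1$ and $P_2$ need not be compact.

\subsection{Exotic $\R^4$'s}\label{exotic}
Let $X$ be the closed simply connected topological $4$-manifold whose intersection form is the negative definite form $-2E_8$ \cite{Freedman82}. Applied to the K3 surface, the work of Casson and Freedman gives an oriented smooth manifold $R_0$ homeomorphic to $\R^4$ whose end is diffeomorphic to the end of a smoothing of $X\setminus\{\mathrm{pt}\}$. See \cite{Gompf85} and \cite[Example 5.6]{Taylor97}.

Fix a homeomorphism $R_0\cong\R^4$. Let $D\subset R_0$ be a closed round ball so large that $\partial D$ lies in the region shared with $X\setminus\{\mathrm{pt}\}$. There, $\partial D$ bounds a copy of $X$ minus an open ball. Exchanging this copy with $D$ gives the following well-known property.

\begin{enumerate}[label=($*$)]
\item If an oriented smooth $4$-manifold $Z$ contains $k$ disjoint smoothly embedded copies of a neighborhood of $D$, with the given orientation, then $Z\sharp kX$ has a smooth structure, which agrees with that of $Z$ near $\partial Z$.
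\end{enumerate}

We will combine ($*$) with three theorems on smooth $4$-manifolds. None of them requires an assumption on the fundamental group.
\begin{itemize}
\item (Donaldson \cite{Donaldson87}) A definite intersection form of a closed oriented $4$-manifold is diagonalizable over $\Z$.
\item (Furuta \cite{Furuta01}) A closed spin $4$-manifold with signature $\sigma\neq0$ has $b_2\geq\frac54|\sigma|+2$.
\item (Behrens--Golla \cite[Theorem 1.2]{BG18}) Only finitely many even semidefinite forms are intersection forms of compact oriented $4$-manifolds bounded by a given closed connected oriented $3$-manifold.
\end{itemize}

\section{Capping off a collapsed end}\label{section2}

\subsection{The capping theorem}
In this section, $M$ is an oriented open $4$-manifold with an $F$-structure of positive rank on an open set $U$ with compact complement. We fix a connected domain $E\subset M$ with one end and with compact connected boundary $Y_0\neq\varnothing$. We assume that
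\begin{equation}\label{acyclic}
H_*(E,Y_0)=0.
\end{equation}

By a \emph{core} we mean a compact connected domain $A\subset E$ that contains a neighborhood of $Y_0$ in $E$ and has connected complement in $E$. We write $B$ for the closure of $E\setminus A$ and $Y:=A\cap B$. By (\ref{acyclic}) and excision, the boundary map gives isomorphisms
\begin{equation}\label{shift}
H_{i+1}(B,Y)\cong H_{i+1}(E,A)\cong H_i(A,Y_0).
\end{equation}
In particular $H_1(B,Y)=0$, so $Y$ is connected.

\begin{theo}\label{cap}
Every compact set $K\subset E$ lies in a core $A$, away from $Y$, such that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\pi_1(Y)$ is virtually solvable;
\item $A$ is a domain in a compact connected oriented $4$-manifold $W$, such that $Y_0$ is one of at least two components of $\partial W$, and $H_2(W,Y_0)=0$.
\end{enumerate}
\end{theo}

The manifold $W$ is built abstractly, and is not claimed to embed in $M$.

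\subsection{Pushing the tori to infinity}
A \emph{ray} is a proper embedding of $T^2\times[0,\infty)$ in $B$ that meets $Y$ transversally, exactly along $T^2\times\{0\}$.

\begin{lemme}\label{rays}
The core $A$ can be chosen so that either (a) holds, or there is a finite nonempty family of disjoint rays whose boundary tori cut $Y$ into Seifert manifolds.
\end{lemme}

\begin{proof}
Enlarge $K$ to a compact connected domain whose interior relative to $E$ contains $Y_0$ and $E\setminus U$. Let $x$ be a point of the frontier of $K$ in $E$. If $x$ is in the interior of $P_k$, take a $\g_k$-invariant bump function that is positive at $x$ and supported in that interior. If $x$ is on a wall, take one that is invariant under the larger of the two sheaves meeting there, and whose support meets no other wall. All these functions are nonnegative, have compact support, and are $\g_k$-invariant on $P_k$ for every $k$. A finite sum $h$ of them is positive on the frontier of $K$.

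Let $t>0$ be a small regular value of $h$ and of its restrictions to the walls. Let $A$ be the component of $K\cup(\{h\geq t\}\cap E)$ containing $K$. Its frontier $Y$ is a union of components of $\{h=t\}$. It is transverse to the walls, and $Y\cap P_k$ is $\g_k$-invariant. It misses $\partial P_3$, on whose components $h$ is constant. Near any other wall it is $\g_2$-invariant, and it meets the wall in finitely many tori.

Let $B$ be the closure of $E\setminus A$. We enlarge $A$ in two ways, both of which preserve these properties.
\begin{itemize}
\item We add to $A$ the compact components of $B$.
\item Suppose that a component of the intersection of $B$ with a wall is compact and meets $Y$. We add to $A$ a thin $\g_2$-invariant neighborhood of that component, chosen to meet no other one.
\end{itemize}
The second operation decreases the number of tori in which $Y$ meets the walls, and the first does not increase it. So the process stops. Since $E$ has one end, $A$ is then a core. By (F2), every component of the intersection of $B$ with a wall is either disjoint from $Y$ or a ray.

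If $Y$ meets a wall, we take these rays. As $Y$ is connected, it misses $P_3$. The pieces of $Y$ lie in $P_1$ or $P_2$, so they are Seifert manifolds by (F1) and (F2).

If $Y$ meets no wall, it lies in a single $P_k$. When $k\geq2$, (a) holds. When $k=1$, let $P$ be the component of $P_1\cap B$ containing $Y$. If $P$ is compact, add it to $A$, together with the compact components of the new complement. We get a core whose frontier is a closed wall, so (a) holds.

Finally, suppose that $P$ is noncompact. In its orbit space, choose a properly embedded half-line that starts on the image of $Y$ and avoids the walls and the exceptional orbits. This is possible by (F1). The preimage of a thin tubular neighborhood of the half-line is a properly embedded $S^1\times D^2\times[0,\infty)$. We take the single ray $S^1\times\partial D^2\times[0,\infty)$.
\end{proof}

From now on we assume that the second alternative of Lemma \ref{rays} holds.

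\subsection{Homology of the chambers}
Cut $B$ open along the rays, and call the resulting components \emph{chambers}. For a chamber $Q$, let $S_Q\subset\partial Q$ be the part that comes from $Y$. It is nonempty, and $\partial Q$ is the union of $S_Q$ and one ray for each component of $\partial S_Q$. A ray deformation retracts onto its boundary, so Mayer--Vietoris gives
$$H_*(B,Y)=\bigoplus_Q H_*(Q,S_Q).$$

Compare this with (\ref{shift}). First, $H_1(Q,S_Q)=0$. Therefore $S_Q$ is a \emph{connected} Seifert manifold with nonempty boundary, and
\begin{equation}\label{inj}
H^1(Q)\to H^1(S_Q)\quad\text{is injective.}
\end{equation}
Next, set
$$L_i(Q):=\ker\big(H_i(S_Q)\to H_i(Q)\big).$$
This is the image of $H_{i+1}(Q,S_Q)$, and the isomorphism (\ref{shift}) factors through $\bigoplus_Q L_i(Q)$. It follows that
\begin{equation}\label{split}
\bigoplus_Q L_i(Q)\longrightarrow H_i(A,Y_0)\quad\text{is an isomorphism for } i=1,2.
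\end{equation}

Fix a chamber $Q$ and drop it from the notation. From the base orbifold of $S$, remove a collar of the boundary, enlarged along one boundary component so as to contain all the cone points. What remains is a compact connected surface $\Sigma$ with nonempty boundary, and over it we have a circle bundle $G\subset S$. Each component of $S\setminus G$ is Seifert fibered over an annulus, so it is a rational homology $T^2\times[0,1]$. Hence $H_*(G)=H_*(S)$.

Let $f\in H_1(S)$ be the class of a regular fiber. If $\Sigma$ is nonorientable, then so is the circle bundle, and $f=0$.

Suppose for the rest of this subsection that $f\notin L_1$. Then $\Sigma$ is orientable, we can write $G=\Sigma\times S^1$, and there is $\phi\in H^1(Q)$ with $\phi(f)=1$. Every class in $H_2(S)$ has the form $c\times f$ for a unique $c\in H_1(\Sigma)$. Set
$$\Lambda:=\{c\in H_1(\Sigma);\quad c\times f\in L_2\}.$$
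Let $\gamma_1,\dots,\gamma_m$ be the oriented boundary curves of $\Sigma$. Each corresponds to a ray in $\partial Q$, and this ray converges to an end of $Q$. Partition $\{1,\dots,m\}$ into \emph{blocks} according to these ends.

\begin{lemme}\label{lambda}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $c\in\Lambda$, then $c-\phi(c)f\in L_1$.
\item The intersection form of $\Sigma$ vanishes on $\Lambda$.
\item A class $\sum_j n_j\gamma_j$ belongs to $\Lambda$ if and only if $n_j$ only depends on the block of $j$.
\end{enumerate}
\end{lemme}

\begin{proof}
For (i), the cap product of $\phi$ with $c\times f$ is $\pm(c-\phi(c)f)$. It vanishes in $H_1(Q)$ if $c\times f$ vanishes in $H_2(Q)$.

We now use de Rham cohomology. By Lefschetz duality $H_3(Q,\partial Q;\R)\cong H^1_c(Q;\R)$. So a class $z\in H_2(S)=H_2(\partial Q)$ lies in $L_2$ exactly when its dual in $H^1_c(\partial Q;\R)$ extends to a class $u\in H^1_c(Q;\R)$.

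Let $u,u'$ be such extensions for $c\times f$ and $c'\times f$. The form $u\wedge u'\wedge\phi$ is closed and has compact support in $Q$. By Stokes' theorem,
$$0=\int_{\partial Q}u\wedge u'\wedge\phi=\pm(c\cdot c')\,\phi(f).$$
This proves (ii).

For (iii), let $\chi$ be a function on $\partial Q$ that vanishes on $S$ and equals $n_j$ far out on the $j$-th ray. Up to a sign, $d\chi$ is dual to $\sum_j n_j\gamma_j\times f$. If $n_j$ only depends on the block, then $\chi$ extends to a function $v$ on $Q$ that is locally constant outside a compact set. Then $dv$ is the required extension.

Conversely, suppose that $[d\chi]$ extends to $u\in H^1_c(Q;\R)$. The image of $u$ in $H^1(S;\R)$ is zero. By (\ref{inj}), we have $u=[dv]$ for a function $v$ that is locally constant outside a compact set. On $\partial Q$, the form $d(v-\chi)$ is the differential of a compactly supported function. Since $\partial Q$ is connected, $v-\chi$ equals a single constant outside a compact subset of $\partial Q$. The function $v$ takes the same value far out on two rays that converge to the same end, so $n_j$ only depends on the block.
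\end{proof}

Part (iii) is what allows us to realize $\Lambda$ by a compact $3$-manifold.

\begin{lemme}\label{handlebody}
There is an orientable handlebody $N$ with $\Sigma\subset\partial N$ such that $H_1(\Sigma)\to H_1(N)$ is surjective with kernel $\Lambda$.
\end{lemme}

\begin{proof}
Let $b$ be the number of blocks and $g$ the genus of $\Sigma$. Let $\Lambda_0\subset\Lambda$ be the span of the sums of the $\gamma_j$ over the blocks. By Lemma \ref{lambda}(iii), $\Lambda_0$ is the intersection of $\Lambda$ with the span of the $\gamma_j$. By Lemma \ref{lambda}(ii), we then have $d:=\dim(\Lambda/\Lambda_0)\leq g$.

For each block, attach to $\Sigma$ a connected oriented surface along the curves of that block. Choose these surfaces so that their genera add up to $g-d$. We get a closed connected oriented surface $\hat\Sigma$ of genus $2g-d+m-b$. The kernel of $H_1(\Sigma)\to H_1(\hat\Sigma)$ is $\Lambda_0$.

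Let $J$, $\bar\Lambda$ and $\Pi$ be the images in $H_1(\hat\Sigma)$ of $H_1(\Sigma)$, of $\Lambda$ and of the span of the $\gamma_j$. The radical of $J$ is $\Pi$, which has dimension $m-b$, and $\bar\Lambda\cap\Pi=0$. Write $J=H\oplus\Pi$ with $\bar\Lambda\subset H$. Then $H$ is symplectic of dimension $2g$. Choosing isotropic subspaces $\bar\Lambda^*$ and $\Pi^*$ dual to $\bar\Lambda$ and $\Pi$, we obtain orthogonal decompositions
$$H=(\bar\Lambda\oplus\bar\Lambda^*)\oplus H',\qquad H^\perp=(\Pi\oplus\Pi^*)\oplus H''.$$
Both $H'$ and $H''$ are symplectic of dimension $2(g-d)$. Let $\Gamma$ be the graph of an isomorphism $H'\to H''$ that reverses the symplectic form. The subspace
$$\hat\Lambda:=\bar\Lambda\oplus\Gamma\oplus\Pi^*$$
is Lagrangian. It satisfies $\hat\Lambda\cap J=\bar\Lambda$ and $\hat\Lambda+J=H_1(\hat\Sigma)$.

The integral symplectic group acts transitively on rational Lagrangians, and its elements are induced by diffeomorphisms of $\hat\Sigma$. So $\hat\Sigma$ bounds a handlebody $N$ with $\ker(H_1(\hat\Sigma)\to H_1(N))=\hat\Lambda$. This $N$ has the required property.
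\end{proof}

\subsection{Construction of the caps}
We no longer assume that $f\notin L_1$.

\begin{lemme}\label{caps}
There is a compact connected oriented $4$-manifold $V$ with $G\subset\partial V$ such that
\begin{enumerate}[label=(\roman*)]
\item $H_2(V,G)\to H_1(G)$ is injective, with image contained in $L_1$;
\item the image of $H_3(V,G)\to H_2(G)$ contains $L_2$.
\end{enumerate}
\end{lemme}

\begin{proof}
\textbf{Case 1: $f\in L_1$.} Let $V\to\Sigma$ be the disk bundle associated to $G$. It is orientable because $G$ is. Since $H_2(V)=H_2(\Sigma)=0$, the map in (ii) is onto and the map in (i) is injective. By the Thom isomorphism, $H_2(V,G)$ is zero if the bundle is nonorientable, and is spanned by a fiber disk otherwise. So its image is spanned by $f$, which lies in $L_1$.

\textbf{Case 2: $f\notin L_1$.} Let $N$ be given by Lemma \ref{handlebody}, and let $\Sigma'$ be the closure of $\partial N\setminus\Sigma$. The homology $H_*(N,\Sigma)$ is concentrated in degree $2$, where the boundary map identifies it with $\Lambda$. Thus $\phi|_\Lambda$ defines a class in
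$$H^2(N,\Sigma)\cong H_1(N,\Sigma').$$
Represent this class by $\sum_i\frac{p_i}{q_i}k_i$, with $p_i,q_i$ coprime and $q_i>0$. Here the $k_i$ are disjoint oriented circles, or arcs with endpoints in the interior of $\Sigma'$. We choose the sign so that
$$\sum_i\frac{p_i}{q_i}\,(C\cdot k_i)=\phi(\partial C)\quad\text{for all } C\in H_2(N,\Sigma).$$

Start with $N\times S^1$. In each region $k_i\times D^2\times S^1$, replace the factor $D^2\times S^1$ by a solid torus whose meridian is $q_i[\partial D^2]-p_i[S^1]$. Call the result $V$. It is orientable, and $G=\Sigma\times S^1$ lies in its boundary. The circle action extends to $V$ with finite stabilizers and with quotient $N$. The rational Gysin sequence of the pair therefore gives
$$H_3(V,G)\cong H_2(N,\Sigma)\cong\Lambda,\qquad H_2(V,G)\cong H_2(N,\Sigma)\cong\Lambda.$$

We compute the boundary maps. Let $C\subset N$ be a surface transverse to the $k_i$ with $\partial C=c\subset\Sigma$. The corresponding class in $H_3(V,G)$ is the preimage of $C$, whose boundary is $c\times f$. This proves (ii).

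The corresponding class in $H_2(V,G)$ is obtained from $C\times\{\mathrm{pt}\}$ by removing a disk at each intersection with a curve $k_i$, and then using the rational homology $[\partial D^2]\sim\frac{p_i}{q_i}f$ in the new solid torus. Its boundary is
$$c-\sum_i\frac{p_i}{q_i}(C\cdot k_i)\,f=c-\phi(c)f.$$
This is injective in $c$, and it lies in $L_1$ by Lemma \ref{lambda}(i).
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{cap}]
Choose $A$ by Lemma \ref{rays}, and assume that (a) fails. The submanifolds $G_Q\subset Y$ attached to the different chambers are disjoint. Glue each cap $V_Q$ of Lemma \ref{caps} to $A$ along $G_Q$, with compatible orientations, and call the result $W$. Its boundary contains $Y_0$ and the part of $Y$ outside the $G_Q$. By excision, $H_*(W,A)=\bigoplus_QH_*(V_Q,G_Q)$. Consider the exact sequence
$$H_3(W,A)\to H_2(A,Y_0)\to H_2(W,Y_0)\to H_2(W,A)\to H_1(A,Y_0).$$
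By (\ref{split}) and Lemma \ref{caps}, the first map is surjective and the last is injective. Hence $H_2(W,Y_0)=0$.
\end{proof}

\section{Minimal volume of exotic smoothings}\label{section3}

\subsection{Preliminaries}
A closed orientable $3$-manifold $Y$ with virtually solvable fundamental group has $b_1(Y)\leq3$. If $b_1(Y)>0$, then $Y$ is $S^1\times S^2$ or a torus bundle over the circle (see \cite{EM72}; for the manifolds that arise in Lemma \ref{rays} this is elementary). Crisp and Hillman \cite{CH98} determined which of these manifolds embed topologically in $S^4$. We reprove the small part of their result that we need, in order to deal with alternative (a).

\begin{lemme}\label{solvable}
Let $R$ be homeomorphic to $\R^4$. Let $A\subset R$ be a compact connected domain whose boundary $Y$ is connected and has virtually solvable fundamental group. Then $A$ is a domain in a compact connected oriented $4$-manifold $W$ with $H_2(W)=0$.
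\end{lemme}

\begin{proof}
Let $\bar B$ be the closure of the complement of $A$ in the topological sphere $R\cup\{\infty\}$. By Mayer--Vietoris, $H_i(Y)\cong H_i(A)\oplus H_i(\bar B)$ for $i=1,2$, also over $\Z$. By Alexander duality, $b_2(A)=b_1(\bar B)$ and $b_2(\bar B)=b_1(A)$. Let $L_i$ be the kernel of $H_i(Y)\to H_i(\bar B)$. It maps isomorphically onto $H_i(A)$, and $L_2$ is the annihilator of $L_1$ for the intersection pairing of $Y$.

If $L_2=0$, take $W=A$. Otherwise, as in the proof of Theorem \ref{cap}, it suffices to attach a manifold $V$ along a domain $G\subset Y$ so that $H_2(V,G)$ injects into $L_1$ and the image of $H_3(V,G)$ contains $L_2$.

Suppose that $b_1(Y)=1$. It is enough to find $V$ with $\partial V=Y$ and $H_2(V)=0$, since then $H_2(V,Y)=0$ and $H_3(V,Y)\to H_2(Y)$ is onto. For $Y=S^1\times S^2$, take $S^1\times D^3$. If $Y$ is a torus bundle, note that $\bar B$ is a rational homology circle, because $L_2\neq0$. Milnor's duality theorem \cite{Milnor68} applies to its infinite cyclic cover, which has boundary $T^2\times\R$. It shows that the kernel of the map from $H_1(T^2)$ to the homology of this cover is a line. This line is invariant under the monodromy, whose eigenvalues are therefore $\pm1$. They equal $-1$ since $b_1(Y)=1$. Thus $Y$ is a circle bundle over the Klein bottle, and we let $V$ be the associated disk bundle.

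Suppose that $b_1(Y)\geq2$. Then $Y$ is a torus bundle with unipotent monodromy, and $\pi_1(Y)$ is nilpotent. We claim that $L_1\neq0$. Otherwise $H_2(\bar B)=0$ and $H_1(Y)\cong H_1(\bar B)$. Map a free group of rank $b_1(Y)$ to $\pi_1(Y)$, and then to $\pi_1(\bar B)$, inducing an isomorphism on rational $H_1$. By Stallings' theorem \cite{Stallings65}, the composition is injective on all quotients by the lower central series. This is impossible for a map from a nonabelian free group that factors through a nilpotent group.

Hence $\dim L_2$ is $1$ or $2$. If it is $1$, then $L_2$ is spanned by the fiber $T$ of a torus fibration of $Y$, since every primitive class of $H^1(Y;\Z)$ is fibered. The image of $H_1(T)$ in $H_1(Y)$ is the annihilator of $[T]$, which is $L_1$. Choose a simple closed curve $s\subset T$ that is nonzero in $H_1(Y)$. Take $G=T\times[0,1]$, and let $V$ be the product with $[0,1]$ of a solid torus with meridian $s$.

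If $\dim L_2=2$, then $Y=T^3$ and $L_1$ is spanned by a primitive class $s$. Take $G=Y$, and $V=T^2\times D^2$ with meridian $s$. The image of $H_3(V,G)$ is spanned by the tori containing $s$, so it equals $L_2$.
\end{proof}

\subsection{Exotic $\R^4$'s}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to treat a closed ball $K\subset R$ that is round under a homeomorphism $R\cong\R^4$. Let $E$ be the complement of an open smooth ball inside $K$. By Lemma \ref{collapse}, Theorem \ref{cap} applies to $E$, with $Y_0=S^3$. Put the smooth ball back, and use Lemma \ref{solvable} in alternative (a). In both alternatives, a neighborhood of $K$ embeds in a compact connected oriented manifold $W$ with $H_2(W)=0$.

Let $Z$ be the double of $W$, or $W$ itself if it is closed. Since $H_2(W,\partial W)\cong H^2(W)=0$, we have $b_2(Z)=0$. As $K$ is a ball, a basis of $H_1(Z)$ can be represented by disjoint circles in $Z\setminus K$. Surgery on one of them lowers $b_1$ and $b_3$ by one and raises the Euler characteristic by two, so it leaves $b_2$ unchanged. Surgery on all of them gives a rational homology sphere containing a neighborhood of $K$.
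\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $R$ contains a neighborhood of the ball $D$ of Subsection \ref{exotic} and has finite essential minimal volume. By Theorem \ref{main} and ($*$), the sum $Z\sharp X$ is smoothable for some rational homology sphere $Z$. Its intersection form is $-2E_8$, which contradicts Donaldson's theorem.

This proves (i), since the universal $\R^4$ contains every smoothing of $\R^4$ \cite{FT86}. It also applies to the open round balls of $R_0$ that contain $D$. By Taubes' theorem on periodic ends \cite{Taubes87}, these balls realize uncountably many diffeomorphism types (see also \cite[Section 5]{Taylor97}). This proves (ii).

For (iii), suppose that the trace of a knot embeds in a rational homology sphere, and remove the interior of its $0$-handle. The core of the $2$-handle is then a slice disk in a rational homology ball.
\end{proof}

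There are many examples as in (iii). The trace of a topologically slice knot embeds in some smoothing of $\R^4$ \cite[Section 9.4]{GS99}, and a knot with $\tau\neq0$ is not slice in any rational homology ball \cite{OS03}.

\subsection{Interiors of compact manifolds}
The end sum construction below is due to Gompf \cite{Gompf85}. The use of Furuta's theorem follows Taylor \cite{Taylor97}.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $R_\infty$ be the end sum of infinitely many copies of $R_0$. Let $M$ be the end sum of $R_\infty$ with the interior of $M_0$, along a half-line in a collar of a boundary component. Then $M$ is homeomorphic to the interior of $M_0$. Suppose that $\essminvol(M)<\infty$, so that $M$ has an $F$-structure of positive rank outside a compact set.

Pass to the orientation cover if $M$ is nonorientable. We obtain a domain $E$ homeomorphic to $Y_0\times[0,\infty)$, for some closed connected oriented $3$-manifold $Y_0$. With a suitable choice of orientation, $E$ contains infinitely many disjoint, positively oriented copies of a neighborhood of $D$. Apply Theorem \ref{cap} to a compact set $K$ containing $k\geq1$ of them. We show that each alternative bounds $k$ in terms of $Y_0$, which is a contradiction.

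In alternative (a), we have $b_2(Y)\leq3$. The Mayer--Vietoris sequence of $E=A\cup B$ gives $b_2(A)\leq b_2(Y_0)+3$. The manifold $E$ is spin, since orientable $3$-manifolds are. So the double $Z$ of $A$ is spin, has signature zero, and satisfies $b_2(Z)\leq 2b_2(Y_0)+6$. By ($*$), the spin manifold $Z\sharp kX$ is smoothable. Furuta's inequality reads $16k+b_2(Z)\geq20k+2$, and so
$$k\leq \tfrac12\, b_2(Y_0)+1.$$

In alternative (b), let $W'$ be the double of $W$ along $\partial_+W:=\partial W\setminus Y_0$. We have
$$H_2(W',W)\cong H_2(W,\partial_+W)\cong H^2(W,Y_0)=0\quad\text{and}\quad H_2(W,Y_0)=0.$$
So $H_2(W')$ is spanned by classes of $Y_0\subset\partial W'$, and the intersection form of $W'$ is zero. Attach a $1$-handle joining the two boundary components of $W'$, and apply ($*$). We get a smooth manifold bounded by $Y_0\sharp(-Y_0)$ whose intersection form is the sum of a zero form and $-2kE_8$. This form is even and semidefinite, so the theorem of Behrens and Golla bounds $k$.
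\end{proof}

\subsection{Further remarks and questions}\label{remarks}

We only used the metric to produce an $F$-structure. Hence the manifolds of Corollary \ref{cor} and Theorem \ref{main2} admit no complete metric of bounded curvature whose injectivity radius tends to zero at infinity. They also admit no complete Einstein metric with negative scalar curvature and $\int|\Rm|^2<\infty$. Such a metric has finite volume because $|\Rm|$ is bounded below, and it has bounded curvature by the $\epsilon$-regularity theorem of Cheeger and Tian \cite{CT06}.

A punctured homotopy $4$-sphere has finite minimal volume, since its end $S^3\times[0,\infty)$ can be collapsed along the Hopf fibers. So a proof that every exotic $\R^4$ has infinite minimal volume would show that every punctured homotopy sphere is the standard $\R^4$.

The proof of Theorem \ref{cap} is purely homological and never uses simple connectivity at infinity. That property seems to be needed for the first two of the following questions.
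\begin{enumerate}
\item Do the small exotic $\R^4$'s coming from nontrivial $h$-cobordisms have infinite minimal volume?
\item If a closed simply connected topological $4$-manifold is not smoothable, does every smoothing of the complement of a point have infinite minimal volume?
\item (Song \cite{Song21}) Is the minimal volume bounded over the smooth structures on a fixed closed $4$-manifold?
\end{enumerate}

\end{document}
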